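\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The radius in the sharp Schwarz lemma]{The radius in the sharp Schwarz lemma in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
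\begin{abstract}
Let $\omega_t(\Sigma)$ be the least degree of a polynomial vanishing to order $t$ on a finite set $\Sigma\subset\C^n$. Waldschmidt asked how large a ball must be for every holomorphic function with these zeros to have zero mass almost $\omega_t(\Sigma)$ in it. He singled out the boxes $\Sigma_S$ of size $S$ in a subgroup of rank $n+1$. For these sets we prove that the mass is at least $(1-\eps)\omega_t(\Sigma_S)$ in the ball of radius $r_0S$, with $r_0$ independent of $S$ and $t$. The leading constant and the order of the radius are both optimal. We assume a weak Diophantine condition, whose exponent is optimal for $n=2$. We also give an explicit radius for every finite set of algebraic points. The main proof combines Poisson summation and a Shidlovskii-type lemma with a lower bound for a Monge--Amp\`ere measure.
\end{abstract}
\maketitle

\section{Introduction}
A holomorphic function of one variable with many zeros grows at least as fast as the polynomial with the same zeros. This is the Schwarz lemma of transcendence theory. In $n\ge2$ variables, the number of zeros is replaced by the least degree $\omega_t(\Sigma)$ of a nonzero polynomial vanishing to order at least $t$ at each point of a nonempty finite set $\Sigma\subset\C^n$. Let $B_r$ be the Euclidean ball of radius $r$ about the origin. For $f\not\equiv0$ holomorphic near $\overline B_r$, put $|f|_r=\sup_{B_r}|f|$. The \emph{mass} $\Theta_f(r)$ is the volume of the divisor of $f$ in $B_r$, divided by the volume of a ball of radius $r$ in $\C^{n-1}$.

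Conjecture 3.14 in Waldschmidt's list \cite{W04} asks for a radius $r_0(\Sigma,\eps)$ beyond which $\Theta_f(r)\ge\omega_t(\Sigma)-t\eps$ for all $f$ vanishing to order $t$ on $\Sigma$. For a fixed set $\Sigma$, the corresponding statement about $|f|_r$ goes back to Moreau \cite{Moreau}; see also Nivoche \cite{Nivoche}. Applications require control of the radius as $\Sigma$ varies.

\begin{problem}[Waldschmidt \cite{W04}]\label{prob}
Compute an admissible radius. In particular, find one that is uniform in $S$ for the sets
$\{s_1\gamma_1+\dots+s_\ell\gamma_\ell: s_i\in\Z,\ |s_i|\le S\}$,
especially when $\ell=n+1$.
\end{problem}

The radius has to grow at least linearly with $S$ (Example~\ref{ex:radius}). We therefore read the uniformity in its scale-invariant form: the radius is measured in units of $S$, and the error in units of $\omega_t$.

Schwarz lemmas are known for well distributed subsets of $\C^n$ (Bombieri--Lang \cite{BL}) and of $\R^n$ (Moreau \cite{Moreau}), for Cartesian products (see Gramain \cite{Gramain}), and for perturbed products (Roy \cite{Roy}). For subgroups, the theory in \cite[Chapter 7]{W79} concerns the exponent of $S$ in the lower bound. Roy showed that even this exponent requires a Diophantine hypothesis; see \cite[\S3.1.4]{W09}. Problem~\ref{prob} asks for more, namely the leading constant. To our knowledge it has not been obtained in rank $n+1$ outside the case of products.

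We solve the problem in rank $n+1$. Taking the first $n$ generators as a basis, we fix $y\in\C^n$ and write
\[
\Sigma_S=\{m+cy:\ m\in\Z^n,\ c\in\Z,\ |m_i|\le S,\ |c|\le S\}.
\]
Let $\langle x\rangle$ be the distance from $x\in\C$ to $\Z$. Our hypothesis is
\begin{equation}\label{eq:dioph}
\langle k\cdot y\rangle\ne0\quad(0\ne k\in\Z^n),\qquad
\beta(k):=\log^+\frac1{\langle k\cdot y\rangle}=o(|k|^{n+1}).
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $y\in\C^n$ satisfy \eqref{eq:dioph}. For every $\eps>0$ there is $r_0=r_0(y,\eps)$ with the following property. Let $S,t$ be positive integers and $R\ge r\ge r_0S$. If $f\not\equiv0$ is holomorphic near $\overline B_R$ and vanishes to order at least $t$ on $\Sigma_S$, then
\[
\Theta_f(r)\ge(1-\eps)\,\omega_t(\Sigma_S)
\qquad\text{and}\qquad
|f|_r\le\Bigl(\frac rR\Bigr)^{(1-\eps)\omega_t(\Sigma_S)}|f|_R .
\]
\end{theorem}

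The proof also shows that the constant is the one predicted by counting linear conditions.

\begin{corollary}\label{cor:constant}
Assume \eqref{eq:dioph}, and put
\[
D_t(S)=\bigl(t(t+1)\cdots(t+n-1)\,(2S+1)^{n+1}\bigr)^{1/n}.
\]
Then $\omega_t(\Sigma_S)/D_t(S)\to1$ as $S\to\infty$, uniformly in $t$. Hence Theorem~\ref{thm:main} holds with $D_t(S)$ in place of $\omega_t(\Sigma_S)$ for $S\ge S_0(y,\eps)$.
\end{corollary}

\begin{corollary}\label{cor:classes}
The conclusions above hold in each of the following cases.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $1,y_1,\dots,y_n$ are algebraic and linearly independent over $\Q$.
\item $y_1,\dots,y_n$ are $\Q$-linearly independent logarithms of algebraic numbers.
\item $y$ lies outside a certain null set of $\C^n$, or is real and lies outside a certain null set of $\R^n$.
\end{enumerate}
\end{corollary}

A polynomial of degree $\omega_t$ shows that the leading constant cannot be improved. For $n=2$, the exponent $n+1$ in \eqref{eq:dioph} cannot be increased (Example~\ref{ex:liouville}).

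Our $r_0(y,\eps)$ is ineffective, and we do not obtain a radius $O(S)$ in ranks $\ell\ge n+2$. The second theorem is effective and needs no group structure.

\begin{theorem}\label{thm:alg}
Let $K\subset\C$ be a number field, $H\ge2$, and $\Sigma\subset K^n$ a nonempty finite set. Suppose that the coordinates of its points have a common denominator at most $H$, and that all their conjugates have modulus at most $H$. Let $0<\eps<1$, and suppose that
\[
\log r\ge C_n[K:\Q]\,\eps^{-n-1}\log H,
\]
where $C_n$ is an effective constant depending only on $n$. Then $\Theta_f(r)\ge(1-\eps)\omega_t(\Sigma)$ for every $t\ge1$ and every $f\not\equiv0$ holomorphic near $\overline B_r$ that vanishes to order at least $t$ on $\Sigma$.
\end{theorem}

Since $\omega_t\le t\omega_1$, replacing $\eps$ by $\eps/\omega_1(\Sigma)$ gives an explicit $r_0(\Sigma,\eps)$ for the additive inequality of \cite{W04}. For subgroups of $\overline\Q^n$ of any rank, Theorem~\ref{thm:alg} gives a radius polynomial in $S$.

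To prove Theorem~\ref{thm:main}, we rescale $\log|f|$, pass to a plurisubharmonic limit, and bound its Monge--Amp\`ere mass from below. The density of this mass is a volume of local frequencies, as in the work of Bedford and Taylor \cite{BT86}. Poisson summation converts the zeros of $f$ into an interpolation problem for these frequencies. This duality is the one used by Matei and Meyer \cite{MM} for simple quasicrystals. Multiplicities are handled by an approximate difference analogue of Shidlovskii's lemma \cite{Shid}. Theorem~\ref{thm:alg} uses an interpolation determinant, in the manner of Bombieri and Pila \cite{BP}.

Section~\ref{sec:prelim} contains the analytic and algebraic tools, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}. The corollaries and examples are in Section~\ref{sec:cor}. Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg}.

\section{Mass, tangent functions, and interpolation}\label{sec:prelim}

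We abbreviate plurisubharmonic to psh, and put $dd^c=2i\partial\bar\partial$ and $e(x)=e^{2\pi ix}$. We use the $L^1_{\rm loc}$ compactness of psh functions and Hartogs' lemma \cite[\S3.2]{Hor}, together with two facts from \cite{Klimek}. The measure $(dd^cU)^n$ is weakly continuous under locally uniform convergence of locally bounded psh functions. If such a function on $\C^n$ satisfies $U\le\theta\log^+|z|+O(1)$, then
\begin{equation}\label{eq:totalmass}
\int_{\C^n}(dd^cU)^n\le(2\pi\theta)^n .
\end{equation}

\subsection{Mass and growth}
The function $\log|f|_r$ is convex in $\log r$. By the Lelong--Jensen formula, the nondecreasing function $\Theta_f(r)$ is the derivative, with respect to $\log r$, of the mean of $\log|f|$ on $\partial B_r$. The following standard lemma reduces bounds for the mass to bounds for the growth.

\begin{lemma}\label{lem:mass}
If $f\not\equiv0$ is holomorphic near $\overline B_r$, there is a holomorphic function $\tilde f$ on $B_{r/2}$ with the same divisor there such that
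\[
\log|\tilde f|_{r/4}-\log|\tilde f|_{r'}\le\Theta_f(r)\bigl(\log(r/r')+O_n(1)\bigr)\qquad(0<r'\le r/4).
\]
\end{lemma}

\begin{proof}
Let $r=1$ and $\Theta=\Theta_f(1)$. Write $\log|f|=G+h$, with $G\le0$ a Green potential on $B_1$ and $h$ harmonic. The $L^1$ norm of $G$ and the mass of $dd^c\log|f|$ are $O(\Theta)$. Thus the closed form $dd^ch$ is $O(\Theta)$ as a distribution of order two. Its coefficients are harmonic, so each of their derivatives is $O(\Theta)$ on $B_{3/4}$.

The Poincar\'e lemma for $dd^c$ gives $h=h_1+\re\varphi$ on $B_{1/2}$, with $h_1=O(\Theta)$ and $\varphi$ holomorphic. Take $\tilde f=fe^{-\varphi}$. Then $\log|\tilde f|=G+h_1$, and the mean of $G$ on $\partial B_{r'}$ is at least $\Theta\log r'$.
\end{proof}

\subsection{Tangent functions}
Put $\eta=\im y$, and let $E=\R^n+i\R\eta$ be the real span of $\Sigma_S$. Let $a=0$ if $\eta=0$, and $a=1$ otherwise. Choose real orthonormal coordinates $z=(\zeta,w)\in\C^a\times\C^{n-a}$, with first basis vector $\eta/|\eta|$ if $a=1$. Then $E=\{\im w=0\}$. The symbol $\Z^n$ continues to denote the original lattice. The dilation
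\[
A_r(\zeta,w)=(r\zeta,r^2w)
\]
multiplies Lebesgue measure $\mathcal L_E$ on $E$ by $r^{2n}$.

\begin{definition}
A \emph{model} is a function
\[
W(z)=\tfrac\alpha2|\im\zeta|^2+\max_{\xi\in\mathcal K}\xi\cdot\im w,
\]
where $\alpha\ge0$ and $\mathcal K\subset\R^{n-a}$ is nonempty, compact and convex. Its \emph{volume} is $\vol W=\alpha^a\vol\mathcal K$, with $\alpha^0=1$. Thus $(dd^cW)^n=n!\vol W\cdot\mathcal L_E$.

We call $W$ \emph{tangent} to $U$ at $p\in E$ if there are $p_j\to p$ in $E$, $r_j\to0$ and holomorphic polynomials $H_j$ such that
\[
V_j(z)=r_j^{-2}U(p_j+A_{r_j}z)-\re H_j(z)
\]
tends to $W$ locally uniformly. We call $W$ an \emph{upper tangent} if merely $V_j(0)\to0$ and $\max(V_j-W,0)\to0$ locally uniformly.
\end{definition}

We shall use the two-constants theorem in the following form, obtained one variable at a time. If $u\le1$ is psh on the unit polydisc and $u\le0$ at its real points, then $u(z)\le C_n|\im z|$ on the polydisc of radius $1/2$. Consequently, for psh functions bounded in $L^1_{\rm loc}$, the suprema over the real cubes $z+[-\delta,\delta]^n$ are bounded below, locally uniformly in $z$.

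A function $U$ is \emph{semiconvex along} a real subspace if, for some $C$, the function $U+C|z|^2$ is convex on every translate of that subspace.

\begin{lemma}\label{lem:compact}
A sequence of psh functions that is bounded in $L^1_{\rm loc}$ and uniformly semiconvex along $\R^n$ has a locally uniformly convergent subsequence.
\end{lemma}

\begin{proof}
The functions are locally uniformly bounded above, and their suprema on real cubes are bounded below. By semiconvexity they are locally uniformly bounded, and uniformly Lipschitz in $\re z$. Mollify them in $\re z$ at scale $\delta$. This changes them by $O(\delta)$ and bounds their second derivatives in $\re z$ by $O(1/\delta)$. Subharmonicity on complex lines of real direction then makes the mollified functions uniformly semiconvex in $\im z$, hence locally uniformly Lipschitz. So the original sequence is equicontinuous.
\end{proof}

\begin{proposition}\label{prop:tangent}
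Let $U$ be a locally bounded psh function on $\C^n$ of finite Monge--Amp\`ere mass, semiconvex along $E$ on a ball $B_R$. Let $\rho_U$ be the density of the absolutely continuous part of the orthogonal projection of $(dd^cU)^n$ to $E$. At almost every $p\in E\cap B_R$, some model $W$ tangent to $U$ satisfies $n!\vol W\le\rho_U(p)$.
\end{proposition}

\begin{proof}
By Alexandrov's theorem, $U|_E$ has a second order Taylor expansion at almost every $p$. Almost every $p$ is also a Lebesgue point of the projected measure for the dilations $A_r$; see \cite[Chapter I]{Stein}. Take such a point as origin. There is a polynomial $H$, the sum of an affine function and a multiple of $\zeta^2$, such that
\[
U_r:=r^{-2}(U-\re H)\circ A_r\longrightarrow\tfrac\alpha2|\im\zeta|^2\quad\text{on }E.
\]
Here $\alpha\ge0$ by subharmonicity.

For large $C$, the function $U-\re H-C|\zeta|^2-C\re\sum w_i^2$ is nonpositive on $E$ near $0$. The two-constants theorem in $w$ therefore gives
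\[
U_r\le C'(|\zeta|^2+|\im w|+r^2|w|^2)
\]
on every compact set, for small $r$. Since $U_r(0)=0$, Lemma~\ref{lem:compact} yields a locally uniform limit $V$ of a subsequence. The projection of $(dd^cV)^n$ to $E$ is at most $\rho_U(p)\mathcal L_E$. This property is preserved by translations along $E$, by the rescalings $V\mapsto r^{-2}V\circ A_r$, and by locally uniform limits.

The semiconvexity constant of $U_r$ in $\re w$ is $O(r^2)$. Thus $V$ is convex and bounded above in $\re w$, so it is independent of $\re w$. It is then convex in $\im w$. Put
\[
h_\zeta(v)=\inf_{s>0}\frac{V(\zeta,isv)-V(\zeta,0)}s .
\]
This function is sublinear and uniformly Lipschitz in $v$, and upper semicontinuous in $\zeta$. By Baire's theorem there is a point $\zeta_0$ at which it is continuous in $\zeta$ for all rational $v$, hence for all $v$. Then
\[
r^{-2}\bigl(V(\zeta_0+r\zeta,ir^2v)-V(\zeta_0+r\zeta,0)\bigr)\longrightarrow h_{\zeta_0}(v)
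\]
locally uniformly. Indeed, the left side is at least $h_{\zeta_0+r\zeta}(v)$, and at most the difference quotient with any fixed $s\ge r^2$.

So, up to affine functions, the rescalings of $V$ at $(\zeta_0,0)$ converge to the model $W=\frac\alpha2|\im\zeta|^2+h_{\zeta_0}(\im w)$. Hence $n!\vol W\le\rho_U(p)$. A diagonal sequence shows that $W$ is tangent to $U$ at $p$.
\end{proof}

\subsection{Interpolation at lattice points}\label{sub:interp}
Assume \eqref{eq:dioph} and fix $t\ge1$. We use the notation
\[
J=\binom{t+n-1}n,\qquad d=S^{1/n},\qquad M=2\pi Sd,
\]
and note that $S\log S=o(M)$. For $k\in\Z^n$ put
\[
X_k=e(-k\cdot y),\qquad s(k)=k\cdot\eta/d,\qquad\text{so that}\quad|X_k|=e^{2\pi ds(k)}.
\]
The $X_k$ are distinct. More precisely, for an absolute constant $c>0$,
\begin{equation}\label{eq:sep}
|X_k-X_{k'}|\ge c\,e^{-\beta(k-k')}\max(|X_k|,|X_{k'}|)\qquad(k\ne k').
\end{equation}

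\begin{lemma}\label{lem:sum}
We have $\sum_{0<|k|\le T}\beta(k)=o(T^{n+1})$.
\end{lemma}

\begin{proof}
Let $\beta_1\ge\beta_2\ge\cdots$ be the terms of the sum. Among the points giving the first $i\ge2$ terms, two differ by a vector $k$ of length $O(Ti^{-1/n})$, and $\beta(k)\ge\beta_i-\log2$. Thus \eqref{eq:dioph} gives $\beta_i\le\delta T^{n+1}i^{-1-1/n}+O_\delta(1)$ for every $\delta>0$, also when $i=1$. Now sum over the $O(T^n)$ indices.
\end{proof}

For a Laurent polynomial $q=\sum_cP_c(k)X^c$ with $\deg P_c<t$, put
\[
\|q\|_s=\max_c\|P_c\|e^{2\pi dcs}\qquad(s\in\R),
\]
where $\|P\|$ is the largest modulus of a coefficient of $P$. For $p\in\C(X)$, let $\mathrm m_s(p)$ be the mean of $\log|p|$ on the circle $|X|=e^{2\pi ds}$. For polynomials of degree $O(S)$, Mahler's inequalities give
\begin{equation}\label{eq:mahler}
\mathrm m_s(p)=\log\|p\|_s+O(S).
\end{equation}
In particular the norms $\|\cdot\|_s$ are multiplicative up to factors $e^{O(S)}$.

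By Lemma~\ref{lem:sum} we can choose $\Lambda=\Lambda_S\to\infty$, with $\Lambda\le d$, so that $\sum_{0<|k|\le2\Lambda d}\beta(k)=o(M)$. Let $\mathcal N$ be a set of at most $CS$ lattice points with $|k|\le\Lambda d$ and $|s(k)-s_0|\le\delta$. By \eqref{eq:sep}, the Lagrange polynomials $L_k$ for the nodes $X_k$, $k\in\mathcal N$, satisfy
\begin{equation}\label{eq:lagrange}
\log\|L_k\|_s\le(3C\delta+o(1))M\qquad(|s-s_0|\le2\delta).
\end{equation}

Fix a nonprincipal ultrafilter on the positive integers. For the rest of this section, limits in $S$ are taken along it, and statements are asserted for all $S$ in some member of it.

Let $\mathcal R$ be the ring of sequences $p=(p_S)$ in $\C[X]$ with $\deg p_S=O(S)$ and $\|p_S\|_0\le e^{O(M)}$. Let $\mathcal R[k]_{<t}$ denote the polynomials over $\mathcal R$ of degree less than $t$ in $k$. For $q\in\mathcal R[k]_{<t}$, set
\[
\psi_q(s)=\lim M^{-1}\log\|q\|_s .
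\]
Either $\psi_q\equiv-\infty$, or $\psi_q$ is convex and Lipschitz and the convergence is locally uniform.

By \eqref{eq:mahler}, the elements with $\psi_p\equiv-\infty$ form a prime ideal of $\mathcal R$. For each $s$, the map $p\mapsto-\psi_p(s)$ defines a valuation on the fraction field of the quotient. Its residue field $\mathbb F_s$ has characteristic zero. Write $(\sigma_up)(X)=p(uX)$. Let $\sigma_1,\dots,\sigma_n$ be the operators $\sigma_{X_k}$ for the standard basis vectors $k$ of $\Z^n$. They preserve $\psi$, and so act on $\mathbb F_s$.

The next lemma says that $\mathbb F_s$ contains no logarithm.

\begin{lemma}\label{lem:nolog}
If $b\in\mathbb F_s$ satisfies $(\sigma_i-1)(\sigma_j-1)b=0$ for all $i,j$, then $\sigma_ib=b$ for all $i$.
\end{lemma}

\begin{proof}
Represent $b$ by rational functions of degree $O(S)$ whose denominators $Q$ satisfy $\|Q\|_s=1$. Call a family of rational functions of degree $O(S)$ \emph{small} if $\mathrm m_s\le-cM$ on it, for some $c>0$ independent of $S$. By \eqref{eq:mahler}, smallness is preserved by the operators $\sigma_u$ with $\log|u|=o(d)$.

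A sum of $S^{O(1)}$ members of a small family is small, provided that it has degree $O(S)$. To see this, factor the numerator and denominator of a rational function $p$ of degree $O(S)$. This gives $\log|p|=\mathrm m_s(p)+O_C(S\log S)$ on the circle, outside a set of relative measure $S^{-C}$. Apply this to the summands and to their sum at a common point.

The expression
\[
N(u,X)=Q(X)Q(uX)Q(u^2X)\,(\sigma_u-1)^2b
\]
is a polynomial of degree at most $C_1S$ in $u$, for some integer $C_1$. There are $\gg\Lambda^{n-3/2}S$ lattice points with $|k|\le\Lambda d$ and $|k\cdot\eta|\le d\Lambda^{-1/2}$. Since $n\ge2$, we can choose $m=C_1S+1$ of them.

For each chosen $k$, follow a lattice path from $0$ to $k$ at bounded distance from the segment joining them. This writes $(\sigma_{X_k}-1)^2b$ as a sum of $O(|k|^2)$ terms
\[
\pm\sigma_u(\sigma_i-1)(\sigma_j-1)b,\qquad\log|u|=o(d).
\]
So the polynomials $N(X_k,\cdot)$ form a small family. By \eqref{eq:lagrange}, with $s_0=0$ and $\delta$ arbitrarily small, so do the $N(u,\cdot)$ with $|u|=1$. Hence the functions $(\sigma_u-1)^2b$ with $|u|=1$ form a small family.

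If $u^m=1$, then
\[
m(\sigma_u-1)=-\sum_{0\le i<j<m}\sigma_u^i(\sigma_u-1)^2 .
\]
Therefore $Q(X)Q(uX)(\sigma_u-1)b$ is small at all $m$-th roots of unity $u$. It has degree less than $m$ in $u$, so its coefficients are small. Thus $(\sigma_u-1)b$ is small for every fixed $u\ne0$, which proves the lemma.
\end{proof}

For a bounded Jordan measurable set $\Omega\subset\R^n$, let $\mu_\Omega$ be the image of Lebesgue measure on $\Omega$ under $\xi\mapsto\xi\cdot\eta$. For $j\in\Z^n$, put $(\tau^jq)(k,X)=q(k+j,X_jX)$.

\begin{lemma}\label{lem:shid}
Let $q\in\mathcal R[k]_{<t}$ with $\psi_q$ finite. Suppose that, for some $c>0$,
\[
|q(k,X_k)|\le e^{-cM}\|q\|_{s(k)}\qquad(k\in\Z^n\cap d\Omega).
\]
Then $J\psi_q''\ge\mu_\Omega$ as measures on $\R$.
\end{lemma}

\begin{proof}
Fix $s_0$ and normalize $\|q\|_{s_0}=1$. The residues of the $\tau^jq$ span a nonzero subspace $T\subseteq\mathbb F_{s_0}[k]_{<t}$, stable under all $\tau^j$.

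We claim that $1\in T$. Fix a graded monomial order, and take the monic element of $T$ with least leading monomial. By minimality it is fixed by every $\tau^j$. If it were nonconstant, one of its derivatives in $k$ would be a fixed polynomial $\sum c_jk_j+b$ of degree one. Then $\sigma_ic_j=c_j$ and $(\sigma_i-1)b=-c_i$. Lemma~\ref{lem:nolog} gives $c_i=0$ for all $i$, a contradiction.

Choose shifts $\tau^{j_1}q,\dots,\tau^{j_m}q$ whose residues form a basis of $T$, so that $m\le J$. Choose $m$ monomials in $k$ on which the coefficient minor $\Delta\in\mathcal R$ has nonzero residue. Projection to these monomials is injective on $T$. Since $1\in T$, the monomial $1$ is among them. Let $C_i$ be the cofactors of its column. Then
\[
\sum_iC_i\,\tau^{j_i}q=\Delta+q',
\]
where $q'$ involves none of the chosen monomials. The residue of $q'$ lies in $T$, so it is zero. Thus
\[
\psi_\Delta(s_0)=0,\qquad\psi_{q'}(s_0)<0,\qquad\psi_{C_i}(s_0)\le0,\qquad\psi_\Delta\le m\psi_q\ \text{ on }\R.
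\]

Let $\mathcal N$ be the set of $k$ with $|s(k)-s_0|\le\delta$ and $k+j_i\in d\Omega$ for all $i$. For small $\delta$, the identity above gives $|\Delta(X_k)|\le e^{-c'M}$ on $\mathcal N$, with $c'>0$ independent of $\delta$. Divide $\Delta$ by $\Pi=\prod_{k\in\mathcal N}(X-X_k)$:
\[
\Delta=\Pi\Delta_1+\Delta_2,\qquad\deg\Delta_2<|\mathcal N|.
\]
By \eqref{eq:lagrange}, $\psi_{\Delta_2}(s_0)<0$ if $\delta$ is small. Hence $\psi_\Delta=\psi_\Pi+\psi_{\Delta_1}$ near $s_0$. By Jensen's formula and $d^n=S$, we have $\psi_\Pi''=\mu_\Omega$ near $s_0$. So $\psi_\Delta''\ge\mu_\Omega$ there.

Let $\phi''=\mu_\Omega$. The function $J\psi_q-\phi$ is bounded below by $(\psi_\Delta-\phi)+(J-m)\psi_q$, with equality at $s_0$, and the latter function is convex near $s_0$. Thus the continuous function $J\psi_q-\phi$ has a local supporting line at every point. It is therefore convex.
\end{proof}

\begin{proposition}\label{prop:interp}
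Let $\Omega\subset\R^n$ be a convex body, and put
\[
\psi_\Omega(s)=\frac1{2J}\int_\Omega\bigl(|s-\xi\cdot\eta|-|\xi\cdot\eta|\bigr)\,d\xi .
\]
Let $k_S\in\Z^n$, with $k_S/d$ tending to an interior point $\xi_0$ of $\Omega$. For all $\delta,s_1>0$ there are Laurent polynomials $q=\sum_cP_c(k)X^c$, with $\deg P_c<t$ and $|c|\le(\vol\Omega/(2J)+\delta)S$, such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $q(k,X_k)=0$ for all $k\in\Z^n\cap d\Omega$ other than $k_S$;
\item $\log|q(k_S,X_{k_S})|\ge M(\psi_\Omega(\xi_0\cdot\eta)-\delta)$;
\item $\log\|q\|_s\le M(\psi_\Omega(s)+\delta)$ for $|s|\le s_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B\subset\Omega$ be the open ball of small radius $\eps$ about $\xi_0$, and let $\Omega'$ be the closed $2\eps$-neighbourhood of $\Omega$. By linear algebra there is $q_1$, with $\|q_1\|_0=1$ and
\[
\deg_Xq_1\le\bigl(\vol(\Omega'\setminus B)/J+o(1)\bigr)S,
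\]
such that $q_1(k,X_k)=0$ at all lattice points of $d(\Omega'\setminus B)$. The slopes of $\psi_{q_1}$ lie in $[0,\vol(\Omega'\setminus B)/J]$. So Lemma~\ref{lem:shid} forces $J\psi_{q_1}''=\mu_{\Omega'\setminus B}$.

The hypothesis of that lemma must then fail for $\Omega'$. Hence there are lattice points $k'_S\in dB$ with
\[
|q_1(k'_S,X_{k'_S})|\ge e^{-o(M)}\|q_1\|_{s(k'_S)}.
\]
Put
\[
q_2=\bigl(\tau^{k'_S-k_S}q_1\bigr)\prod_{0<|k-k_S|<2\eps d}(X-X_k).
\]
This satisfies (1). By \eqref{eq:sep} and Lemma~\ref{lem:sum}, it also satisfies
\begin{equation}\label{eq:peak}
|q_2(k_S,X_{k_S})|\ge e^{-o(M)}\|q_2\|_{s(k_S)}.
\end{equation}

The measure $\psi_{q_2}''$ is a translate of $\psi_{q_1}''$ by $O(\eps)$, plus a measure of mass $O(\eps^n)$ coming from the product. It has uniformly bounded support and tends to $\mu_\Omega/J$ as $\eps\to0$. If $\nu$ is its total mass, then $\deg_Xq_2\le(\nu+o(1))S$.

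Let $q$ be a scalar multiple of $X^{-\lfloor\nu S/2\rfloor}q_2$ with $\|q\|_0=1$. The limit of $M^{-1}\log\|q\|_s$ has second derivative $\psi_{q_2}''$, extreme slopes $\pm\nu/2$, and value $0$ at $s=0$. It therefore tends to $\psi_\Omega$ locally uniformly as $\eps\to0$. For small $\eps$ this gives (3) and the bound on $|c|$, and \eqref{eq:peak} gives (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $t$ and keep the notation of Section~\ref{sec:prelim}. Let $\rho$ be the density on $E$ of the image of Lebesgue measure on $(-1,1)^{n+1}$ under $(x,\tau)\mapsto x+\tau y$. If $a=1$, we take $\rho=1/|\eta|$ on the image and $\rho=0$ elsewhere. If $a=0$, then $\rho(p)$ is the length of the interval
\[
\{\tau\in(-1,1):p-\tau y\in(-1,1)^n\}.
\]
In both cases $\rho$ is lower semicontinuous and $\int\rho\,d\mathcal L_E=2^{n+1}$.

In the next two propositions, $S$ runs through an infinite set and $R_S\to\infty$. The function $f_S$ is holomorphic on $B_{R_SS}$ and vanishes to order at least $t$ on $\Sigma_S$. We assume that
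\[
u_S(z)=M^{-1}\log|f_S(Sz)|
\]
converges in $L^1_{\rm loc}(\C^n)$ to a psh function $u$. The ultrafilter of \S\ref{sub:interp} is chosen to contain this set of integers $S$.

\begin{proposition}\label{prop:local}
Every upper tangent $W$ to $u$ at a point $p\in E$ satisfies $\vol W\ge J\rho(p)$.
\end{proposition}

\begin{proof}
Suppose that $\vol W=\alpha^a\vol\mathcal K<J\rho(p)$.

\emph{Step 1: constants.} Choose $\kappa>0$, a number $\alpha''>\alpha':=\alpha+2\kappa$, and a convex body $\mathcal K'$ containing $\mathcal K$ in its interior, such that
\begin{equation}\label{eq:room}
(\alpha'')^a\vol\mathcal K'<J\rho(p).
\end{equation}
Put $\widetilde\Omega=[-\alpha'',\alpha'']^a\times\mathcal K'$, and for $v,\xi\in\R^n$ put
\[
\Phi(v)=W(iv)+\kappa|v|^2,\qquad\Phi^*(\xi)=\max_{|v|\le2}\bigl(\xi\cdot v-\Phi(v)\bigr).
\]
For $v\in[-1,1]^a\times\{0\}$, the subdifferential $\partial\Phi(v)$ lies in the interior of $\widetilde\Omega$. Also $\Phi^*(\xi)\ge2|\xi|-O(1)$. By compactness there is $c_0>0$ such that
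\begin{equation}\label{eq:gap}
\Phi^*(\xi)+\Phi(v)-\xi\cdot v\ge c_0\qquad
\bigl(v\in[-1,1]^a\times\{0\},\ \xi\notin\operatorname{int}\widetilde\Omega\bigr).
\end{equation}
Fix $\delta>0$ with $10\delta<\min(\kappa,c_0)$.

Next fix a large index $j$ in the definition of an upper tangent. Put $r=r_j$, $L=Mr^2$, and
\[
\tilde z=A_r^{-1}z/S,\qquad\tilde\xi=r^{-2}A_r\xi/d,\qquad\Omega=r^2A_r^{-1}\widetilde\Omega .
\]
Then $2\pi\,\xi\cdot\im z=L\,\tilde\xi\cdot\im\tilde z$. If $a=1$, put $\lambda=r/|\eta|$. If $a=0$, take $\lambda$ independent of $j$ and slightly smaller than $\rho(p)/2$. In both cases \eqref{eq:room} gives $\vol\Omega/(2J)<\lambda$.

\emph{Step 2: localization.} Choose $\gamma_S=m_S+c_Sy\in\Sigma_S$ with $\gamma_S/S\to p_j$. If $a=0$, we also let $c_S/S$ tend to the midpoint of the interval defining $\rho(p)$. For $j$ large, the set $\Sigma_S-\gamma_S$ then contains every point $z=m+cy$ with $|c|\le\lambda S$ and $|\re\tilde z|\le2$. Put
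\[
G(z)=f_S(\gamma_S+z)\exp\Bigl(-LH_j(\tilde z)-\kappa L\sum_i\tilde z_i^2\Bigr).
\]
For $j$ large and then $S$ large, Hartogs' lemma gives
\begin{equation}\label{eq:G}
\log|G(z)|\le L\bigl(\Phi(\im\tilde z)-\kappa|\re\tilde z|^2+\delta\bigr)\qquad(|\tilde z|\le4).
\end{equation}
The submean inequality and $L^1_{\rm loc}$ convergence give points $z_S$ with $\tilde z_S\to0$ and $|G(z_S)|\ge e^{-\delta L}$.

\emph{Step 3: Fourier coefficients.} Let $\chi$ be a fixed smooth function of $\re\tilde z$, equal to $1$ for $|\re\tilde z|\le1$ and supported in $|\re\tilde z|<2$. For $|v|\le2$ put
\[
I_v(\xi)=\int_{\im\tilde z=v}\chi\,G(z)\,e(\xi\cdot z)\,d(\re z),\qquad\varpi(\xi)=(1+|\xi|)^{-n-t}.
\]
Integration by parts, \eqref{eq:G} and Cauchy's estimates on unit polydiscs show that
\[
|I_v(\xi)|\le\varpi(\xi)\,e^{L(\Phi(v)-\tilde\xi\cdot v+2\delta)}.
\]
By the Cauchy--Riemann equations, $\nabla_vI_v$ is an integral of the same kind with $\nabla\chi$ in place of $\chi$. It satisfies the same bound with an extra factor $e^{-\kappa L}$, up to a constant.

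Let $v(\xi)$ attain the maximum in $\Phi^*(\tilde\xi)$, and put $g(\xi)=I_{v(\xi)}(\xi)$. On the segment from $v(\xi)$ to $v$, the convex function $v'\mapsto\Phi(v')-\tilde\xi\cdot v'$ is largest at $v$. Hence
\begin{align}
|g(\xi)|&\le\varpi(\xi)\,e^{L(-\Phi^*(\tilde\xi)+2\delta)},\label{eq:g1}\\
|I_v(\xi)-g(\xi)|&\ll\varpi(\xi)\,e^{L(\Phi(v)-\tilde\xi\cdot v-\kappa+2\delta)}.\label{eq:g2}
\end{align}

Apply Fourier inversion at $z_S$, with $v=\im\tilde z_S\to0$. By \eqref{eq:g2}, some $\xi_S$ satisfies
\[
|g(\xi_S)|\,e^{L\tilde\xi_S\cdot v}\ge\varpi(\xi_S)e^{-2\delta L}.
\]
By \eqref{eq:g1}, $\Phi^*(\tilde\xi_S)-\tilde\xi_S\cdot v\le4\delta$. So $\tilde\xi_S$ is bounded, and by \eqref{eq:gap} its limit is interior to $\widetilde\Omega$. Moreover
\begin{equation}\label{eq:g3}
|g(\xi_S)|\ge e^{-3\delta L}.
\end{equation}
Write $\xi_S=\vartheta+k_S$, with $k_S\in\Z^n$ and $|\vartheta|\le\sqrt n$.

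\emph{Step 4: Poisson summation.} For $|c|\le\lambda S$, put $v_c=A_r^{-1}c\eta/S$, a point of $[-1,1]^a\times\{0\}$. On the plane $\im z=c\eta$ we have
\[
\sum_{k\in\Z^n}I_{v_c}(\vartheta+k)\,e(-k\cdot z)=\sum_{m\in\Z^n}(\chi G)(z+m)\,e(\vartheta\cdot(z+m)).
\]
The right side vanishes to order $t$ at $z=cy$. Differentiating along the plane, we obtain
\begin{equation}\label{eq:poisson}
\sum_kI_{v_c}(\vartheta+k)\,P(k)X_k^c=0\qquad(\deg P<t,\ |c|\le\lambda S).
\end{equation}

\emph{Step 5: isolating one frequency.} Apply Proposition~\ref{prop:interp} to $\Omega$ and $k_S$, with a sufficiently small error. We claim that this gives $q=\sum_{|c|\le\lambda S}P_cX^c$, vanishing at $(k,X_k)$ for all lattice points $k\ne k_S$ of $d\Omega$, such that
\begin{equation}\label{eq:q}
|q(k_S,X_{k_S})|\ge e^{-\delta L},\qquad\|P_c\|\le e^{L(-\Phi(v_c)+\delta)}.
\end{equation}
The first bound holds because $\psi_\Omega$ is even and convex, hence nonnegative. If $a=0$, the second is (3) at $s=0$.

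If $a=1$, then \eqref{eq:room} gives
\[
\psi_\Omega(s)\le\frac{\vol\mathcal K'}{2J|\eta|}\,s^2\le\frac{s^2}{2\alpha'|\eta|^2}.
\]
At $s=\alpha'|\eta|^2c/S$ it follows that
\[
\psi_\Omega(s)-\frac{cs}S\le-\frac{\alpha'}2\Bigl(\frac{c|\eta|}S\Bigr)^2=-r^2\Phi(v_c).
\]
So (3) again gives the second bound.

Now sum \eqref{eq:poisson} over $c$ with $P=P_c$. For $\xi=\vartheta+k$ we have $|X_k|^c=e^{L\tilde\xi\cdot v_c+O(S)}$. By \eqref{eq:g2} and \eqref{eq:q},
\[
\Bigl|\sum_kg(\vartheta+k)\,q(k,X_k)\Bigr|\le e^{L(-\kappa+4\delta)}.
\]
By \eqref{eq:gap}, \eqref{eq:g1} and \eqref{eq:q}, the terms with $k\notin d\Omega$ contribute at most $e^{L(-c_0+4\delta)}$. The only other nonzero term is $k=k_S$. Its modulus is at least $e^{-4\delta L}$, by \eqref{eq:g3} and \eqref{eq:q}. This contradicts the choice of $\delta$.
\end{proof}

\begin{proposition}\label{prop:global}
If $u\le\theta\log^+|z|$, then $(2\pi\theta)^n\ge n!\,J\,2^{n+1}$.
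\end{proposition}

\begin{proof}
Fix $\delta>0$ and a ball $B_R$ containing the support of $\rho$. Put
\[
U(z)=\max_{x\in E,\ |x|\le\delta}\bigl(u(z+x)-C|x|^2\bigr).
\]
This is psh and at most $\theta\log^+|z|+O(1)$. It is locally bounded by the two-constants theorem, since $\R^n\subseteq E$. For the same reason, if $C$ is large and $z\in B_R$, the maximum is attained only where $|x|<\delta/2$. So $U$ is semiconvex along $E$ on $B_R$.

For almost every $p\in E\cap B_R$, Proposition~\ref{prop:tangent} gives a model $W$ tangent to $U$ at $p$, along points $p_j$, with $n!\vol W\le\rho_U(p)$. Let $x_j$ attain the maximum defining $U(p_j)$, and pass to a subsequence with $x_j\to x$. We have $u(\cdot+x_j)-C|x_j|^2\le U$, with equality at $p_j$. Thus $W$ is an upper tangent to $u$ at $p+x$. By Proposition~\ref{prop:local},
\[
\rho_U(p)\ge n!\,J\inf_{x\in E,\ |x|\le\delta}\rho(p+x).
\]
Integrate, apply \eqref{eq:totalmass}, and let $\delta\to0$.
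\end{proof}

We shall also need the Waldschmidt--Skoda inequality \cite[\S7.5]{W79}. For every finite set in $\C^n$ and all positive integers $t,t'$, it states that
\begin{equation}\label{eq:WS}
\frac{\omega_t}{t+n-1}\le\frac{\omega_{t'}}{t'}.
\end{equation}
Counting coefficients against the $J(2S+1)^{n+1}$ linear conditions gives
\begin{equation}\label{eq:count}
\omega_t(\Sigma_S)\le\bigl(n!\,J\,(2S+1)^{n+1}\bigr)^{1/n}=D_t(S).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that for every $\eps\in(0,1)$ there is $R_0$ such that
\begin{equation}\label{eq:growth}
\log|f|_{RS}-\log|f|_S\ge(1-\eps)\,\omega_t(\Sigma_S)\log R\qquad(R\ge R_0)
\end{equation}
for all $S,t$ and all $f\not\equiv0$ holomorphic near $\overline B_{RS}$ that vanish to order $t$ on $\Sigma_S$. The second inequality of the theorem then follows by convexity. The first follows, after decreasing $\eps$, by applying \eqref{eq:growth} to the function $\tilde f$ of Lemma~\ref{lem:mass}.

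\emph{Case 1: $t$ is fixed.} Suppose that \eqref{eq:growth} fails along a sequence with $R\to\infty$. Normalize $|f|_S=1$. By convexity,
\[
|f|_{R'S}\le(R')^{(1-\eps)\omega_t(\Sigma_S)}\qquad(1\le R'\le R).
\]
If $S$ is constant along a subsequence, Montel's theorem gives a nonzero polynomial of degree at most $(1-\eps)\omega_t(\Sigma_S)$ vanishing to order $t$ on $\Sigma_S$. This is impossible.

Otherwise $S\to\infty$. A subsequence of the $u_S$ converges in $L^1_{\rm loc}$ to a psh function $u\le\theta\log^+|z|$. By \eqref{eq:count} we may take $2\pi\theta=(1-\eps)(n!\,J\,2^{n+1})^{1/n}$. This contradicts Proposition~\ref{prop:global}.

\emph{Case 2: $t\ge T$, for a large fixed $T$.} We use Demailly's approximation argument \cite{Dem}. Choose $z_0\in\overline B_S$ with $|f(z_0)|=|f|_S=1$. The Ohsawa--Takegoshi theorem \cite{OT}, applied to a point, gives a holomorphic function $g$ on $B_{RS}$ with
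\[
g(z_0)=1,\qquad\int_{B_{RS}}|g|^2|f|^{-2T/t}\le C_n(RS)^{2n}.
\]
Let $R$ be so large that $\Sigma_S\subset B_{RS}$. Integrability forces $g$ to vanish to order at least $T'=T-n+1$ on $\Sigma_S$. The mean value inequality gives $|g|_{RS/2}\le C_n'|f|_{RS}^{T/t}$.

Apply Case 1 to $g$, with multiplicity $T'$ and error $\eps/2$, and then use \eqref{eq:WS}:
\begin{align*}
\frac Tt\log|f|_{RS}+\log C_n'
&\ge\Bigl(1-\frac\eps2\Bigr)\omega_{T'}\log\frac R2\\
&\ge\Bigl(1-\frac\eps2\Bigr)\frac{T-n+1}{T+n-1}\cdot\frac Tt\,\omega_t\log\frac R2 .
\end{align*}
Since $\omega_t\ge t$, this gives \eqref{eq:growth} if $T$, and then $R_0$, are large enough. The finitely many $t<T$ are covered by Case 1.
\end{proof}

\section{Corollaries of Theorem~\ref{thm:main}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
The upper bound is \eqref{eq:count}. For fixed $t$, apply Proposition~\ref{prop:global} to polynomials $f_S$ of degree $\omega_t(\Sigma_S)$, normalized by $|f_S|_S=1$. This gives $\liminf_S\omega_t(\Sigma_S)/D_t(S)\ge1$. For $t\ge T$, the inequality \eqref{eq:WS} gives
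\[
\frac{\omega_t(\Sigma_S)}{D_t(S)}\ge\Bigl(\frac T{T+n-1}\Bigr)^2\,\frac{\omega_T(\Sigma_S)}{D_T(S)} .
\]
Hence the convergence is uniform in $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
In each case $\langle k\cdot y\rangle\ge(2|k|)^{-C}$ for some $C$ and all $k\ne0$. This follows from Liouville's inequality in (1), from Baker's theorem \cite[Theorems 2.1 and 3.1]{Baker} in (2), and from the Borel--Cantelli lemma in (3).
\end{proof}

The next two examples show that the order of the radius is optimal, and that the Diophantine exponent is optimal for $n=2$.

\begin{example}\label{ex:radius}
Assume \eqref{eq:dioph}. Each point outside $B_r$ lies on a complex hyperplane that misses $B_r$. So some polynomial $f$ vanishing on $\Sigma_S$ has
\[
\Theta_f(r)\le\omega_1(\Sigma_S\cap B_r)=O\bigl((r+1)S^{1/n}\bigr).
\]
If $r=o(S)$, this is $o(\omega_1(\Sigma_S))$ by Corollary~\ref{cor:constant}.
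\end{example}

\begin{example}\label{ex:liouville}
Let $n=2$ and $y=(\alpha,i)$, with $\alpha\in(0,1)$ irrational. Then \eqref{eq:dioph} says that $q^{-3}\log(1/\langle q\alpha\rangle)\to0$. Suppose instead that this sequence is unbounded. We show that no $c,R>0$ satisfy $\Theta_f(RS)\ge c\,\omega_1(\Sigma_S)$ for all $S$ and all $f$ vanishing on $\Sigma_S$.

Every complex line meets $\Z^2+\Z y$ in a group of rank at most one. So Masser's zero estimate \cite{Masser} gives $\omega_1(\Sigma_S)\gg S^{3/2}$.

Fix $R\ge1$ and a large integer $B$. For a reduced fraction $p/q\in(0,1)$, put $S=Bq^2$ and $\delta=\alpha-p/q$. For $|m|\le2qS$, let $\phi_m$ be the Lagrange polynomial with $\phi_m(b+ci)=c$ for all integers $|b|,|c|\le S$ such that $cp\equiv m\pmod q$. There are $O(S^2/q)$ nodes. Each row of nodes contributes at least $(S!)^2$ to each Lagrange denominator. Hence
\[
\log|\phi_m|_{2RS}\le O(B^2q^3\log 2R).
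\]
By assumption, we can choose $p/q$ so that $|\delta\phi_m'|\le1$ on the disc of radius $RS$ for all $m$. The polynomial
\[
f(z)=\prod_{|m|\le2qS}\bigl(z_1-m/q-\delta\phi_m(z_2)\bigr)
\]
vanishes on $\Sigma_S$, and each factor has mass at most $2$ in $B_{RS}$. Therefore
\[
\Theta_f(RS)\le10qS=10B^{-1/2}S^{3/2},
\]
where $B$ is arbitrary.
\end{example}

\section{An explicit radius for algebraic points}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
All implied constants are effective and depend only on $n$. Put $\omega=\omega_t(\Sigma)$. Suppose that $f$ is holomorphic near $\overline B_R$, vanishes to order $t$ on $\Sigma$, and satisfies
\[
|f|_1=1,\qquad|f|_R\le R^{(1-\eps)\omega}.
\]
By Lemma~\ref{lem:mass}, after replacing $\eps$ by $\eps/2$, it suffices to deduce that
\begin{equation}\label{eq:Rbound}
\log R\ll[K:\Q]\,\eps^{-n-1}\log H.
\end{equation}
We may assume that $R\ge(8nH)^{2/\eps}$.

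Let $P$ be the Taylor polynomial of $f$ at $0$ of degree $m=\lfloor(1-\eps/2)\omega\rfloor$, so that $m\le\omega-1$. By Cauchy's estimates for the homogeneous parts of $f$,
\[
|f-P|_{2nH}\le\delta:=2(2nH)^\omega R^{-\eps\omega/2}\le\tfrac12 .
\]
Hence $|P|_1\ge1/2$. Also, the Taylor coefficients of $P$ of order less than $t$ at the points of $\Sigma$ have modulus at most $\delta$.

The space of polynomials of degree less than $\omega$ has dimension $N=\binom{\omega-1+n}n$. By the definition of $\omega$, these Taylor coefficients define an injective linear map on it. In the monomial basis, choose an invertible $N\times N$ submatrix $\mathcal A$. Its entries lie in $K$. Their conjugates and their common denominator are at most $H^{O(\omega)}$. Taking the norm to $\Q$ gives
\begin{equation}\label{eq:detlow}
\log|\det\mathcal A|\ge-O\bigl([K:\Q]\,N\omega\log H\bigr).
\end{equation}

The multiples $PQ$ with $\deg Q\le\omega-1-m$ form a subspace of dimension
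\[
\binom{\omega-1-m+n}n\ge(\eps/2)^nN.
\]
Gelfond's inequality for coefficient norms gives $\|PQ\|\ge e^{-O(\omega)}\|Q\|$. By the Leibniz rule, $\mathcal A$ therefore has norm at most $H^{O(\omega)}\delta$ on this subspace. On the whole space its norm is at most $H^{O(\omega)}$. Multiplying the singular values, we get
\[
\log|\det\mathcal A|\le O(N\omega\log H)-(\eps/2)^{n+1}N\omega\log R.
\]
Together with \eqref{eq:detlow}, this proves \eqref{eq:Rbound}.
\end{proof}

\end{document}
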